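# Lifting of the triplet degeneracy in spin-2 condensates: the $U(5)\supset SO(5)\supset SO(3)$ ground band beyond the single-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When all atoms of a spin-2 condensate share one spatial wave function, the energy depends on the seniority $v$ and the total spin $S$, but not on the number of singlet triplets. The magnetized cyclic ground state (g.s.) is then highly degenerate. We show that this degeneracy is absent from the $N$-body problem. For every $N$, $v$ and $S$, the second-order energies in the spin-dependent interaction are given by an explicit tridiagonal matrix with distinct eigenvalues. This holds in any trap and for a spin-independent interaction of any strength, apart from isolated values. For weak interactions we prove, uniformly in $N$, that the g.s. of magnetization $M$ is unique. Its gap is asymptotically $6\kappa\varepsilon^2M^2(3-M/N)$, where $\varepsilon$ is the coupling and $\kappa>0$ is explicit.

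## I. Introduction

Spin-2 condensates have ferromagnetic, polar and cyclic phases [1,2]. In the single-mode approximation, their Hamiltonian is diagonalized by the chain $U(5)\supset SO(5)\supset SO(3)$ [2,3]. He, Liu and Bao [4] derived a Gross-Pitaevskii (GP) equation adapted to this chain, and used it to study the degeneracy, gap and level density of the g.s. The spin state enters their equation only through a number $\tilde E_{vS}$. States that differ only in the number of triplets therefore remain degenerate at any coupling. For $N=M=12000$, they found a 2001-fold degenerate cyclic g.s.

Several related effects beyond the single mode are known. Yang and Katsura [5] found exact degeneracies of the spin-2 Bose-Hubbard model in the ferromagnetic case and on the $SO(5)$-symmetric line. Zero-point motion lifts a different degeneracy, that of the nematic mean-field states [6]. Virtual spatial excitations generate three-body forces, as shown for spin 0 in [7] and for spin 1 in [8]. To our knowledge, the fate of the triplet degeneracy has not been determined.

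We determine it here. The mechanism is that of [7,8]. For spin 2, it produces a cubic operator analogous to the Bargmann-Moshinsky missing-label operator of $SU(3)\supset SO(3)$, which is known to be tridiagonal [9]. We also borrow two tools: a polynomial basis of the type introduced in [10], and the use of nonzero off-diagonal elements to prove that a missing-label operator has simple spectrum [11]. The new results are the matrix for the spin-2 chain, its asymptotic spectrum, and the consequences for the $N$-body Hamiltonian.

## II. Inherent symmetry and the second-order equation

Consider $N\ge4$ spin-2 bosons with Hamiltonian $H=H_0+\varepsilon W$, where

$$H_0=\sum_i h_i+\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad W=\sum_{i<j}\sum_{A=0}^2w_A(\mathbf r_i-\mathbf r_j)\,O^A_{ij}. \tag{1}$$

Here $h=-\frac12\nabla^2+V$, with $V$ continuous and tending to $+\infty$ at infinity. The potentials $U$ and $w_A$ are real, even, bounded and integrable. The spin operators are $O^0_{ij}=1$, $O^1_{ij}=\mathbf F_i\cdot\mathbf F_j$ and the singlet projector $O^2_{ij}=P_0^{ij}$. Together they allow arbitrary potentials in the three channels of pair spin $0,2,4$. The contact model of [4] corresponds to $U=0$ and $w_A\to c_A\delta(\mathbf r)$, with $c_1=(g_4-g_2)/7$ and $c_2=(7g_0-10g_2+3g_4)/7$.

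On $L^2(\mathbb R^{3N})$, the operator $H_0$ has discrete spectrum and a unique positive g.s. $\Phi$, of energy $\mathcal E$. The *ground band* consists of the states $\Phi\Theta$, with $\Theta$ a symmetric spin state, and of the levels that grow out of them.

**Spin states.** We write $\Theta$ as a polynomial in the rescaled creation operators $z_k=\binom4k^{-1/2}a^\dagger_{2-k}$, $k=0,\dots,4$. Then

$$S_+=\sum_k kz_{k-1}\partial_k,\qquad S_-=\sum_k(4-k)z_{k+1}\partial_k,\qquad K\equiv\sum_m m^2a_m^\dagger a_m=\sum_k(2-k)^2z_k\partial_k .$$

The polynomial $I=z_0z_4-4z_1z_3+3z_2^2$ creates a singlet pair. The operator $\Delta=4I^\dagger=4\partial_0\partial_4-\partial_1\partial_3+\frac13\partial_2^2$ satisfies

$$\Delta(Iq)=I\Delta q+(4\deg q+10)\,q \tag{2}$$

for homogeneous $q$. A state of seniority $v$ is $I^{(N-v)/2}p$, where $p$ has degree $v$ and is harmonic, $\Delta p=0$.

Let $\mathcal M_{vS}$ be the space of such $p$ with $S_+p=0$ and $S_zp=Sp$. Its dimension $d$ is the triplet degeneracy. Let $K_{vS}$ be the Hermitian operator obtained by projecting $K$ onto $\mathcal M_{vS}$.

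**First order.** Put $\bar w_A=\langle\Phi|w_A(\mathbf r_1-\mathbf r_2)|\Phi\rangle$ and $\mathcal O^A=\sum_{i<j}O^A_{ij}$. The $\mathcal O^A$ are functions of $(N,v,S)$ [2,3], and the first-order energy is

$$E^{(1)}_{vS}=\bar w_0\frac{N(N-1)}2+\bar w_1\frac{S(S+1)-6N}{2}+\bar w_2\frac{(N-v)(N+v+3)}{10}. \tag{3}$$

This is the counterpart of $\tilde E_{vS}$. The cyclic region (region III of [4]) is $\bar w_1,\bar w_2>0$.

**Second order.** Let $R$ equal $(H_0-\mathcal E)^{-1}$ orthogonally to $\Phi$, and $0$ on $\Phi$. For pairs $e,e'$ that share $l$ particles, set

$$\alpha_l^{AB}=\langle w_A(e)\Phi|R|w_B(e')\Phi\rangle,\qquad \kappa=\alpha_1^{11}-\alpha_0^{11}. \tag{4}$$

Write $O_i^A=\sum_{j\ne i}O^A_{ij}$. The sum $\sum_iO_i^AO_i^B$ counts each $(e,e')$ exactly $l$ times. Hence the operator $-WRW$, projected on the band, is

$$H^{(2)}=-\sum_{A,B}\Big[\alpha_0^{AB}\mathcal O^A\mathcal O^B+(\alpha_1^{AB}-\alpha_0^{AB})\sum_iO_i^AO_i^B+(\alpha_2^{AB}-2\alpha_1^{AB}+\alpha_0^{AB})\sum_eO_e^AO_e^B\Big]. \tag{5}$$

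All but one of these terms are functions of $(N,v,S)$. Indeed, between symmetric spin states:

(i) $O^A_eO^B_e$ is a linear combination of $O_e^0,O_e^1,O_e^2$.

(ii) For distinct $i,j,k$, the product $P_0^{ij}\,\mathbf F_i\cdot\mathbf F_k$ can be replaced by $\frac12P_0^{ij}(\mathbf F_i+\mathbf F_j)\cdot\mathbf F_k=0$.

(iii) $P_0^{ij}P_0^{ik}$ equals $\frac15P_0^{ij}$ times the transposition $(jk)$, so it can be replaced by $\frac15P_0^{ij}$.

(iv) $O_i^0=N-1$ and $O^1_i=\mathbf F_i\cdot\mathbf S-6$.

It follows that

$$H^{(2)}=\text{a function of }(N,v,S)\;-\;\kappa X,\qquad X=\sum_i(\mathbf F_i\cdot\mathbf S)^2 . \tag{6}$$

Since $\mathbf F_i\cdot\mathbf S$ commutes with $\mathbf S$, we have $X=\sum_{ab}(\sum_iF_{ia}F_{ib})S_bS_a$. The trace and the antisymmetric part of $F_aF_b$ contribute $(2N+\frac12)S(S+1)$. The remainder is a rank-2 tensor with $zz$ component $K-2N$.

By the Wigner-Eckart theorem, this tensor acts at fixed $S$ as an operator on the multiplicity space times $\frac12\{S_a,S_b\}-\frac13\delta_{ab}\mathbf S^2$. The latter has $zz$ value $S(2S-1)/3$ at $S_z=S$. Its contraction with $S_bS_a$ is $S(S+1)(2S-1)(2S+3)/6$. Thus, between highest-weight states of spin $S$,

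$$X=(2N+\tfrac12)S(S+1)+\tfrac14\Lambda\,(K-2N),\qquad \Lambda=2(S+1)(2S+3). \tag{7}$$

It remains to remove the singlet pairs. Let $\mathcal Q=\sum_k[(2-k)^2-2]z_k\partial_k$, which equals $K-2N$. For harmonic $p$, direct differentiation gives

$$\mathcal Q(I^jp)=I^j\mathcal Qp+jI^{j-1}(\mathcal QI)p,\qquad \Delta[(\mathcal QI)p]=8\mathcal Qp .$$

By Eq. (2), the $j=(N-v)/2$ pairs therefore multiply the seniority-$v$ block of $\mathcal Q$ by $1+8j/(4v+10)=(2N+5)/(2v+5)$. The second-order energies are consequently

$$E^{(2)}_{vSk}=G_{vS}-\frac{\kappa\Lambda}4\,\frac{2N+5}{2v+5}\,(\lambda_k-2v), \tag{8}$$

where $\lambda_0\ge\dots\ge\lambda_{d-1}$ are the eigenvalues of $K_{vS}$. The term $G_{vS}$ collects the remaining parts of Eqs. (5) and (7), and does not depend on $k$. The splitting is thus governed by one constant $\kappa$ and one matrix that is independent of the trap and the potentials.

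## III. Solution of the second-order equation

We use the classical description of the covariants of a binary quartic [12]. The polynomials annihilated by $S_+$ are generated by $z_0$, $I$,

$$x=z_0z_2-z_1^2,\qquad y=z_0^2z_3-3z_0z_1z_2+2z_1^3,$$

and a cubic invariant $J$ (the triplet), with the relation $y^2+4x^3=z_0^2xI+z_0^3J$.

Harmonic projection is reduction modulo $I$. Hence $\mathcal M_{vS}$ has a basis consisting of the harmonic parts of

$$e_{abc}=z_0^a\,x^by^\sigma J^c,\qquad v=a+2b+3c+3\sigma,\quad S=2a+2b+3\sigma, \tag{9}$$

where $a,b,c\ge0$ and $\sigma=S\bmod 2$. These are independent, because $x$ and $y$ are free coordinates on $z_0=1$, $z_1=I=0$.

The allowed values of $b$ are $b_j=b_0+3j$ for $j=0,\dots,d-1$. Here $b_0=(v+S)\bmod3$, and $b_j\le\frac12\min(S-3\sigma,\,2v-S-3\sigma)$.

**Theorem 1.** *Put $\nu=2v+1$, $n=2b+3\sigma$, $\beta=4b(b-1)/\nu$ and $\gamma=48ac/\nu$. Then*

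$$K_{vS}\,e_{abc}=D_b\,e_{abc}+\frac{4\beta(b-2)(v+S-b+3)}{\Lambda}\,e_{a+3,b-3,c+1}-\frac{16\gamma(a-1)(a-2)}{\Lambda}\,e_{a-3,b+3,c-1}, \tag{10}$$

*where*

$$\begin{aligned}\Lambda\,(2v+S-D_b)={}&8b(S+1)(S+3)+8b(n-1)(n-2)+24\sigma(2S+3)(b+1)\\&+2\gamma(b+1)(2S-2b-1)-16\beta(a+1)(a+2).\end{aligned}\tag{11}$$

*For every $v$ and $S$, the eigenvalues $\lambda_k$ are distinct.*

*Proof.* (i) *Projection onto highest weight.* Define

$$K_1=-[S_+,K]=3z_0\partial_1+2z_1\partial_2-3z_2\partial_3-12z_3\partial_4,$$
$$K_2=-\tfrac12[S_+,K_1]=2z_0\partial_2+6z_1\partial_3+12z_2\partial_4 .$$

Then $[S_+,K_2]=0$. For $p\in\mathcal M_{vS}$, the vector

$$\Lambda Kp+(2S+3)S_-K_1p+S_-^2K_2p \tag{12}$$

is annihilated by $S_+$. It differs from $\Lambda Kp$ by a vector in the range of $S_-$. Modulo $I$, it is therefore $\Lambda K_{vS}p$.

(ii) *Restriction to a slice.* A homogeneous highest-weight function is determined by its values on $z_0=1$, $z_1=0$. On this slice $x=z_2$, $y=z_3$ and $I=z_4+3z_2^2$ are coordinates. The condition $S_+p=0$ gives $\partial_1p=-(3z_2\partial_3+4z_3\partial_4)p$ there.

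Let $\rho=z_1/z_0$, so that $S_+\rho=1$, and $S_-\rho=3x$ on the slice. On highest-weight functions of weight $s$, the operators

$$\delta=S_--2s\rho,\qquad q_1=K_1+2\rho K_2,\qquad q_2=K_2$$

again produce highest-weight functions. On the slice they read

$$\delta=2y\partial_x+(I-12x^2)\partial_y,\qquad q_1=-12x\partial_y-24y\partial_I,\qquad q_2=2\partial_x+24x\partial_I ,$$

while $K=4v-4x\partial_x-3y\partial_y-24x^2\partial_I$. We also have $S_-K_1p=(\delta q_1-6xq_2)p$ and $S_-^2K_2p=[\delta^2+6(S+2)x]q_2p$. Thus Eq. (12) becomes

$$\big[\Lambda K+(2S+3)\delta q_1+\delta^2q_2-6(S+1)xq_2\big]p . \tag{13}$$

(iii) *Harmonicity.* Write $p=p_0+Ip_1+\cdots$, where the $p_j$ are functions of $z_0,x,y$. On the slice, $\Delta p_0=\frac13Lp_0$ with $L=\partial_x^2+9x\partial_y^2$. By Eq. (2), the condition $\Delta p=0$ gives $p_1=-Lp_0/(6\nu)$.

We may therefore set $I=0$ in Eq. (13), after replacing $24\partial_I$ by $-4L/\nu$. Then $J=y^2+4x^3$ and $\delta J=0$.

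(iv) *Action on the basis.* Let $e=x^by^\sigma J^c$ and $\tau=x^3/J$. Multiplication by $\tau$ sends $e_{abc}$ to $e_{a-3,b+3,c-1}$. Differentiation gives

$$x\partial_xe=(b+12c\tau)e,\qquad y\partial_ye=(\sigma+2c-8c\tau)e,\qquad \frac4\nu x^2Le=[\beta+(24c-\gamma)\tau]e .$$

Hence

$$Ke=(2v+S-2b+\beta-\gamma\tau)e,\qquad xq_2e=(2b-\beta+\gamma\tau)e,$$
$$q_1e=\Big[-12\sigma\frac xy+\frac y{x^2}(\beta-\gamma\tau)\Big]e .$$

Now apply $\delta(x^ky^j)=x^{k+2}y^{j-1}(2k/\tau-8k-12j)$. For both values of $\sigma$, this gives

$$\delta q_1e=\Big[-24\sigma(b+1)+\beta\Big(\frac{2(b-2)}\tau-4(n-1)\Big)-\gamma\big(2(b+1)-4(n+5)\tau\big)\Big]e,$$

$$\delta^2q_2e=4\Big[(2b-\beta)\Big(\frac{(b-1)(b-2)}\tau-(n-1)(n-2)\Big)+\gamma\big((b+1)(b+2)-(n+4)(n+5)\tau\big)\Big]e .$$

Insert these expressions in Eq. (13) and use $S=2a+n$.

- The coefficient of $\tau$ is $-4\gamma[(S-n-3)^2-1]=-16\gamma(a-1)(a-2)$.
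- The coefficient of $1/\tau$ is $4\beta(b-2)(v+S-b+3)$.
- In the constant term, $\beta$ is multiplied by $4[(S-n+3)^2-1]=16(a+1)(a+2)$. Together with the other terms this gives Eq. (11).

(v) *Simplicity.* An off-diagonal coefficient in Eq. (10) is nonzero exactly when the neighboring basis vector exists. An eigenvector is therefore determined by its first component, and every eigenspace is one-dimensional. Since $K_{vS}$ is Hermitian, it is diagonalizable, so its eigenvalues are distinct. ∎

For $v=S=2$, Eq. (11) gives $\lambda_0=22/7$, in agreement with the Clebsch-Gordan coefficients. The first degenerate case is $v=S=6$. There

$$K_{66}=\frac1{2730}\begin{pmatrix}45972&1152\\-4608&24012\end{pmatrix},\qquad \lambda_{0,1}=\frac{18}{455}\big(324\pm\sqrt{9881}\big). \tag{14}$$

The matrix is not symmetric because the basis is not orthogonal.

## IV. Ground state and its degeneracy

**Theorem 2.** *Fix $N$, and suppose that $\bar w_2\neq0$ and $\kappa\ne0$.*

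*(a) The levels of the ground band are*

$$E_{vSk}=\mathcal E+\varepsilon E^{(1)}_{vS}+\varepsilon^2E^{(2)}_{vSk}+O(\varepsilon^3).$$

*For small $\varepsilon\ne0$, the levels with given $S$ and $S_z$ are all non-degenerate.*

*(b) Let $\bar w_1,\bar w_2>0$ and $6\le M\le 2N-2$. For small $\varepsilon>0$, the g.s. with $S_z=M$ is unique. It is the level with $(v,S)=(N,M)$, and it has $k=0$ if $\kappa>0$ and $k=d-1$ if $\kappa<0$.*

*Proof.* The perturbation is bounded, and $\mathcal E$ is isolated. Degenerate perturbation theory [13] therefore applies in each sector $(S,S_z)$. Since $\bar w_2\neq0$, Eq. (3) separates the seniorities at first order. Within one seniority, the second-order coefficients are given by Eq. (8), and they are distinct by Theorem 1.

For (b), Eq. (9) shows that $\mathcal M_{NM}\neq0$ in the stated range. The pair $(N,M)$ strictly minimizes Eq. (3) under the constraint $S\ge M$. ∎

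The condition on $\kappa$ is easily checked. For $U=0$ we have $\Phi=\prod_i\phi(\mathbf r_i)$, where $h\phi=e_0\phi$. Then $\alpha_0^{11}=0$, and

$$\kappa=\langle g|(h-e_0)^{-1}|g\rangle,\qquad g=(1-|\phi\rangle\langle\phi|)\,(w_1*\phi^2)\,\phi . \tag{15}$$

If $\bar w_1\neq0$, the function $w_1*\phi^2$ is nonzero and vanishes at infinity. It is therefore not constant, and $\kappa>0$.

For the isotropic harmonic trap and $w_1\to c_1\delta(\mathbf r)$, Mehler's formula gives, in oscillator units,

$$\kappa=\frac{c_1^2}{(2\pi)^3}\int_0^1\frac{(1-t^2/4)^{-3/2}-1}{t}\,dt=\frac{c_1^2}{(2\pi)^3}\Big[\frac2{\sqrt3}-1+\ln\frac4{2+\sqrt3}\Big].$$

The same bracket governs the spinless three-body force of [7].

Now replace $U$ by $sU$. The g.s. of $H_0$ is simple and isolated for every real $s$, so $\kappa$ and $\bar w_2$ are real-analytic in $s$. If $\bar w_1$ and $\bar w_2$ are nonzero at $s=0$, the zeros of $\kappa\bar w_2$ are therefore isolated. *Thus the triplet degeneracy is completely lifted for a spin-independent interaction of any strength, except possibly at isolated values.*

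Three consequences may be noted.

(i) The 2001-fold level at $N=M=12000$ splits into 2001 distinct levels. For six atoms with $M=6$, Eq. (14) gives the splitting $\frac{54}{13}\sqrt{9881}\,|\kappa|\varepsilon^2$.

(ii) Each branch $E_{vSk}(\varepsilon)$ is analytic on the whole real axis [13]. Even at strong coupling, two branches with the same $S$ can meet only at isolated $\varepsilon$.

(iii) The label that resolves the degeneracy is observable. As $\varepsilon\to0$, the level $k$ with $v=N$ and $S_z=S$ has $\sum_mm^2\langle a_m^\dagger a_m\rangle\to\lambda_k$. This sum can be read from the Stern-Gerlach populations.

## V. Stability of the ground state

We first find the upper end of the spectrum of $K_{vS}$. For $\kappa>0$, this is the low-energy end.

**Theorem 3.** *Fix $k$, and let $f=S/v$. As $S\to\infty$, uniformly over all $v$ with $d>k$,*

$$\lambda_k=2v+S-2(2-f)-2(3-f)(b_0+3k)+O(1/S). \tag{16}$$

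*Proof.* Opposite off-diagonal elements in Eq. (10) have a negative product. After a diagonal rescaling, the matrix is therefore $\mathrm{diag}(D_{b_j})$ plus a real antisymmetric tridiagonal matrix.

We claim that every diagonal element obeys

$$D_b\le 2v+S-b . \tag{17}$$

Only the last term of Eq. (11) can be negative, and it vanishes for $b=0$. For $b\ge1$, we have $\beta\le b$ and

$$4(a+1)(a+2)=(S-n+2)(S-n+4)\le(S+1)(S+3).$$

The right side of Eq. (11) is then at least $4b(S+1)(S+3)\ge b\Lambda$, which proves the claim.

Let $j_*=6k+7$. For $j\le j_*$ we have $a=S/2+O(1)$, $\beta=O(1/v)$ and $\gamma=2S(2-f)+O(1)$. Hence $D_{b_j}$ equals the right side of Eq. (16) with $j$ in place of $k$. Moreover, the product of the two elements joining $j$ and $j+1$ is $O(1/S)$.

Write the rescaled matrix as $T_0+T_1$, where $T_1$ contains the elements joining $j$ and $j+1$ for $j<j_*$. Then $\|T_1\|=O(S^{-1/2})$. For large $S$, the matrix $T_0$ consists of:

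- diagonal entries $D_{b_j}$ with $j<j_*$, which decrease in steps of at least 5;
- a block $j\ge j_*$, whose symmetric part is at most $D_{b_k}-4$ by Eq. (17).

Consider the half-plane $\mathrm{Re}\,z\ge D_{b_k}-2$, with the open unit discs about $D_{b_0},\dots,D_{b_k}$ removed. On this set $\|(z-T_0)^{-1}\|\le1$. For complex $|\theta|<1/\|T_1\|$, the matrix $T_0+\theta T_1$ therefore has one eigenvalue in each disc and no other in the half-plane.

The eigenvalue in the last disc is analytic in $\theta$. Its derivative vanishes at $\theta=0$, because $T_1$ has zero diagonal. The Schwarz lemma gives $|\lambda_k-D_{b_k}|\le\|T_1\|^2=O(1/S)$. ∎

The leading value $\lambda_0\approx 2v+S$ is that of a condensate occupying only $m=2$ and $m=-1$. This is one of the degenerate mean-field cyclic states [2,14].

Taking the trace in Eq. (17) gives $\lambda_{d-1}\le2v+S-\frac32(d-1)$. For $v=N$ and $M/N$ fixed in $(0,2)$, the formerly degenerate level thus spreads into a band of width of order $|\kappa|\varepsilon^2N^3$.

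To apply these results to the g.s. at large $N$, we need an error bound that is uniform in $N$. We take $U=0$, so that the spin-independent interaction is carried by $w_0$. The constants $\bar w_A$ and $\kappa$ are then independent of $N$. The condition $\varepsilon N^2\ll1$ below says that the whole band lies below the spatial excitations, as assumed in [4].

**Theorem 4.** *Let $U=0$, $\bar w_1,\bar w_2>0$ and $f_0>0$. There is an $\eta>0$, independent of $N$, such that the following hold whenever $0<\varepsilon N^2\le\eta$ and $\max(6,f_0N)\le M\le2N-2$.*

*(a) The $d$ lowest levels with $S_z=M$ are*

$$E_k=\mathcal E+\varepsilon E^{(1)}_{NM}+\varepsilon^2E^{(2)}_{NMk}+O(\varepsilon^3N^4). \tag{18}$$

*(b) The g.s. with $S_z=M$ is unique. If $d\ge2$, its gap is*

$$E_{\rm gap}=6\kappa\,\varepsilon^2M^2\Big(3-\frac MN\Big)\Big[1+O\Big(\frac1N+\varepsilon N^2\Big)\Big]. \tag{19}$$

*All constants depend only on $V$, the $w_A$ and $f_0$.*

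*Proof.* We first work in the sector $S=S_z=M$. Put $W'=W-E^{(1)}_{NM}$ and $H'=H_0-\mathcal E+\varepsilon W'$. Let $P$, $P'$ and $Q$ project onto the band states with $v=N$, the band states with $v<N$, and the spatially excited states.

(i) *Counting.* For a pair $e=(ij)$, let $W_e$ be its interaction, and let $\pi_e$ project both particles onto $\phi$. Define

$$Y_e=(1-\pi_e)W_e\pi_e,\qquad Z_e=(h_i+h_j-2e_0)^{-1}Y_e,\qquad Y=\sum_eY_e,\qquad Z=\sum_eZ_e .$$

On the band, $QW=Y$ and $RW=Z$. For a normalized $\Psi=P\Psi$ we have $W'\Psi=Y\Psi$, and hence

$$W'Z\Psi=[W,Z]\Psi+ZY\Psi .$$

Operators on disjoint pairs commute, and $\pi_eY_e=\pi_eZ_e=0$. The expectation of a product in a band state therefore vanishes if one factor $Y_e$ or $Z_e$, or its adjoint, acts on a pair disjoint from all the others.

The surviving products of two, three and four pairs involve at most three, four and six particles, respectively. Also $\|[W,Z]\|\le CN^3$. Hence

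$$\|Y\Psi\|+\|Z\Psi\|\le CN^{3/2},\qquad |\langle Z\Psi|W'|Z\Psi\rangle|\le CN^4,\qquad \|W'Z\Psi\|\le CN^3 . \tag{20}$$

The first bound holds for every normalized band state.

(ii) *Coupling to lower seniority.* By Eq. (6), $P'W'Z\Psi=\kappa P'X\Psi$. For harmonic $p$ of degree $N$, Eq. (2) shows that the non-harmonic part of $Kp$ is $Iq$, where $q=[\Delta,K]p/(4N+2)$ is harmonic.

The commutator is quadratic in annihilation operators, so $\|q\|\le C\|p\|$. Equation (2) also gives $\|Iq\|^2=(N+\frac12)\|q\|^2$. With Eq. (7), we obtain

$$\|P'W'Z\Psi\|\le CN^{5/2}. \tag{21}$$

(iii) *The complement.* By Eq. (3), $P'H'P'\ge\frac15\varepsilon\bar w_2(2N+1)P'$. For small $\eta$, $QH'Q$ exceeds half the gap of $h$ on the range of $Q$. The coupling between these two blocks is at most $C\varepsilon N^{3/2}$. Thus, whenever $P\chi=0$,

$$\langle\chi|H'|\chi\rangle\ge C^{-1}\big(\varepsilon N\|P'\chi\|^2+\|Q\chi\|^2\big). \tag{22}$$

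(iv) *Min-max.* Every state can be written uniquely as $\Xi=(1-\varepsilon Z)\Psi+\chi$, with $\Psi=P\Xi$ and $P\chi=0$. Moreover,

$$H'(1-\varepsilon Z)\Psi=-\varepsilon^2W'Z\Psi .$$

We bound the terms that mix $\Psi$ and $\chi$ by Eqs. (20) and (21), and absorb them into Eq. (22). This costs

$$C\Big(\frac{\varepsilon^4N^5}{\varepsilon N}+\varepsilon^4N^6\Big)\|\Psi\|^2\le C'\varepsilon^3N^4\|\Psi\|^2 .$$

Therefore

$$\langle\Xi|H'|\Xi\rangle\ge\varepsilon^2\langle\Psi|H^{(2)}|\Psi\rangle-C\varepsilon^3N^4\|\Psi\|^2 .$$

Since $H^{(2)}\le0$ and $\|\Xi\|\ge\|\Psi\|$, the min-max principle gives the lower bound in Eq. (18).

For the upper bound, take $\chi=0$. Then $\|\Xi\|^2=[1+O(\varepsilon^2N^3)]\|\Psi\|^2$, and $\|H^{(2)}\|\le CN^3$, so the error is again $O(\varepsilon^3N^4)$. By Eq. (22), the next eigenvalue of $H'$ in this sector is at least $\varepsilon N/C$.

(v) *Other spins.* In a sector with $S>M$, the first-order energy exceeds $\varepsilon E^{(1)}_{NM}$ by at least $\varepsilon\bar w_1(M+1)$. By the first bound in Eq. (20), spatial excitations lower it by at most $C\varepsilon^2N^3$. For small $\eta$, these sectors lie above the $d$ levels just found. This proves (a), and also (b) when $d=1$.

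For $d\ge2$, Eqs. (8) and (18) give

$$E_1-E_0=\tfrac14\kappa\Lambda\,\varepsilon^2(\lambda_0-\lambda_1)+O(\varepsilon^3N^4).$$

By Theorem 3, $\lambda_0-\lambda_1=6(3-M/N)+O(1/N)$. For the finitely many small $N$, this difference is positive by Theorem 1. It therefore has a positive lower bound that depends only on $f_0$. Since $\kappa>0$ by Eq. (15), part (b) follows for small $\eta$. ∎

These results change the picture of the magnetized cyclic phase in two ways.

(i) The single-mode theory places the first excitation at a change of $v$ or $S$, at an energy of order $\varepsilon N$. The true first excitation keeps both labels, and its energy is smaller by a factor of order $\varepsilon N$.

(ii) The $d$-fold level at zero excitation energy is replaced by a ladder. By Eqs. (16) and (18), each fixed low level has $E_k-E_0\sim kE_{\rm gap}$ as $N\to\infty$ and $\varepsilon N^2\to0$.

## VI. Summary

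The symmetry-adapted description of the spin-2 ground band has been extended beyond a common spatial wave function. For every $N$, $v$ and $S$, the second-order splitting is given by the tridiagonal matrix of Theorem 1. Its eigenvalues are distinct, so it supplies the label missing from $U(5)\supset SO(5)\supset SO(3)$. The triplet degeneracy of the single-mode GP equation is completely removed. For weak interactions, the magnetized cyclic g.s. is unique and has the gap of Eq. (19), uniformly in $N$.

Theorems 1 and 3 involve no approximation in the interaction. Theorem 2 allows a strong spin-independent interaction, but its range of $\varepsilon$ depends on $N$ in an unspecified way. Theorem 4 requires $\varepsilon N^2$ to be small. We have not proved a gap formula at fixed coupling in the Thomas-Fermi regime, where the numerical examples of [4] lie.
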